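\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ord}{ord}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbG}{\mathbb{G}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Qbar}{\overline{\bbQ}}
\newcommand{\an}{\mathrm{an}}

\title{Infinitely many newforms of degree $9$}
\author{Claude}
\date{Autonomous unpublished manuscript}

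\begin{document}
\maketitle

\begin{abstract}
We prove that there are infinitely many non-CM newforms of weight $2$ and trivial character, no two of them twists of each other, whose coefficient field is $\bbQ(\zeta_{27})^+$. Their levels are squarefree away from two fixed primes. As a consequence, the finiteness in degree at least $7$ predicted by Cowan and Martin is false for twist classes of general level.
\end{abstract}

\tableofcontents

\section{Introduction}

In this paper we construct infinitely many modular forms of weight $2$ which share a coefficient field of large degree. Unless we say otherwise, a newform has weight $2$ and trivial character. We write $K_f$ for the field generated by the Hecke eigenvalues of a newform $f$, and call $[K_f:\bbQ]$ the degree of $f$. It is the dimension of the corresponding simple factor $A_f$ of $J_0(N)$. Quadratic twisting produces infinitely many forms of bounded degree from a single one, and forms with complex multiplication (CM) come from Hecke characters. The interesting question is therefore which degrees are taken by infinitely many twist classes of non-CM newforms.

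Our main result is as follows.

\begin{theorem}[Theorem \ref{thm_main}]\label{thm_intro}
There is an infinite set of newforms $f$, no two of which are twists of each other, satisfying the following conditions:
\begin{enumerate}
\item $f$ does not have CM.
\item $K_f=\bbQ(\zeta_{27}+\zeta_{27}^{-1})$. In particular, $f$ has degree $9$.
\item The level of $f$ divides $37^2\cdot 433^2\cdot M$ for a squarefree integer $M$.
\end{enumerate}
The number of these forms of level at most $X$ is $\gg \sqrt{\log X}$ as $X\to\infty$.
\end{theorem}

Newforms of small degree are expected to be rare, and to become rarer as the degree increases. Martin asked whether each sufficiently large degree occurs only finitely often \cite[Question 3.1]{Mar21}. Using a random model for Hecke polynomials and extensive data, Cowan and Martin then conjectured that there are $O(X^{1-d/6+\delta})$ newforms of degree $d$ and squarefree level at most $X$, for every $\delta>0$. In particular there should be finitely many when $d\geq 7$ \cite[Conjecture 1.1]{CM}. They point out that their heuristic does not need the level to be squarefree, and suggest that the conjecture plausibly holds in all levels if one counts non-CM forms up to quadratic twist \cite[Remark 1.3]{CM}.

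Theorem \ref{thm_intro} disproves the finiteness prediction in this general form. It is enough to allow two fixed primes to divide the level twice. We do not decide the finiteness prediction for squarefree level and trivial character, although we do obtain squarefree levels if a character is allowed (Corollary \ref{cor_character}).

The usual source of infinitely many forms of one degree is a family of curves whose Jacobians have real multiplication. Cowan and Martin use curves of genus $2$ in this way to prove lower bounds in degree $2$ \cite[Proposition 1.4]{CM}. Families with real multiplication by $\bbQ(\zeta_n+\zeta_n^{-1})$ exist in arbitrarily large genus. They were constructed by Mestre \cite{Mes91} and by Tautz, Top and Verberkmoes \cite{TTV91}, and studied systematically in terms of dihedral and other Galois covers of the line by Ellenberg \cite{Ell01}. The difficulty is that both the curves and the endomorphisms must be defined over $\bbQ$. Mestre's construction achieves this when it starts from an elliptic curve with a rational point of order $n$, and so gives degree $3$ for $n=7$ and $n=9$. We know of no earlier construction which reaches any degree $d\geq 7$. Our forms also come from Jacobians:

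\begin{theorem}[Corollary \ref{cor_curves}]\label{thm_intro_curves}
There are infinitely many curves $C$ of genus $9$ over $\bbQ$, with Jacobians pairwise non-isogenous over $\Qbar$, such that
\[ \End_{\bbQ}(\Jac C)=\End_{\Qbar}(\Jac C)=\bbZ[\zeta_{27}+\zeta_{27}^{-1}]. \]
\end{theorem}

As in \cite{Mes91, Ell01}, we obtain $C$ from a dihedral cover of the line whose rotation subgroup has an elliptic curve $B$ as quotient. We need a cyclic cover of $B$ of degree $27$, all of whose deck transformations are defined over $\bbQ$. Mazur's theorem \cite{Maz77} rules out an unramified cover of this kind. Two branch points are the most that we can allow if the resulting Galois representations are to have dimension $2$, and the inertia groups at such points must then have order $3$. This leaves one possibility, namely an unramified cover of degree $9$ followed by a ramified cover of degree $3$. The problem is to make the composite cyclic.

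The key point is Lemma \ref{lem_division_point}, which reduces this problem to a descent condition on a single point of an elliptic curve over $\bbQ(\sqrt{-3})$. The value of a certain function at this point must be a primitive cube root of unity times a ninth power. We exhibit a point of infinite order with this property, and its multiples give infinitely many covers. The coefficient field can then be read off at the prime $5$, because $B(\bbF_5)$ has only nine elements.

This method cannot give arbitrarily large degrees, and so it leaves Martin's question open.

\subsection*{Structure of this paper}

In \S\ref{sec_curve} we write down the elliptic curve and the point. All of the numerical computations are in that section, and can be checked by hand. In \S\ref{sec_Kummer} we construct the covers and their Jacobians. In \S\ref{sec_reduction} we compute a trace of Frobenius and find the primes of toric reduction. We deduce Theorems \ref{thm_intro} and \ref{thm_intro_curves} in \S\ref{sec_newforms}.

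\subsection{Notation}

We fix an algebraic closure $\Qbar\subset\bbC$ and write $G_L=\Gal(\Qbar/L)$ for a number field $L$. When working at a prime $l$, we fix an embedding of $\Qbar$ in $\bbC_l$. Let $\zeta$ be a primitive $27$th root of unity, and set
\[ F=\bbQ(\zeta+\zeta^{-1}),\qquad s=\sqrt{-3},\qquad \omega=(-1+s)/2,\qquad K=\bbQ(s). \]
The field $F$ is cyclic of degree $9$ and ramified only at $3$, and $\cO_F=\bbZ[\zeta+\zeta^{-1}]$. We write $\epsilon:G_\bbQ\to\{\pm1\}$ for the character of $K/\bbQ$. If $\sigma\in G_\bbQ$, then $a(\sigma)$ denotes any integer such that $\sigma\zeta=\zeta^{a(\sigma)}$. Thus $a(\sigma)\equiv\epsilon(\sigma)\bmod 3$.

If $E$ is an elliptic curve over $\bbQ$, then $O$ denotes its origin and $E(K)^-$ denotes the group of points $R\in E(K)$ whose conjugate is $-R$. This is the group of rational points of the quadratic twist of $E$ by $K$. We write $(R)$ for the divisor of degree $1$ attached to a point $R$.

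We say that an abelian variety over $\bbQ$ is potentially toric at $l$ if its semistable reduction over a finite extension of $\bbQ_l$ is a torus.

\section{An elliptic curve with a point of order $9$}\label{sec_curve}

For the rest of the paper, $E$ denotes the elliptic curve
\[ E:\quad y^2=G(x)=256x^3+(181x-9261)^2, \]
and we set
\[ T=(-147,\ 21756)\in E(\bbQ),\qquad R=(-271,\ 23768\,s)\in E(K)^-. \]
Let $S=\{2,3,7,37,433\}$.

\begin{proposition}\label{prop_curve}
\begin{enumerate}
\item The point $T$ has order $9$.
\item Let $\varphi\in\bbQ(E)$ have divisor $9(T)-9(O)$. Then $\varphi(R)/\varphi(-R)\in\omega\cdot(K^\times)^9$.
\item $E$ has good reduction outside $S$, and $\#E(\bbF_5)=9$.
\item If $l\in\{2,3,7\}$, then $E$ has split multiplicative reduction at $l$, its minimal discriminant has valuation $9\ord_l(84)$, and $\langle T\rangle$ injects into the component group.
\item The point $R$ has infinite order.
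\end{enumerate}
\end{proposition}

\begin{proof}
Consider the functions
\[ \lambda_1=y-83x-33957,\qquad \lambda_2=y+211x+9261,\qquad \lambda_3=y+181x-9261. \]
The first two vanish at $T$, and we have identities
\begin{align*}
G(x)-(83x+33957)^2&=16(x+147)^2(16x-3087),\\
G(x)-(211x+9261)^2&=16x(x+147)(16x-3087),\\
G(x)-(181x-9261)^2&=256x^3.
\end{align*}
Thus $\lambda_1=0$ is the tangent at $T$, and $x(2T)=3087/16$. The line $\lambda_2=0$ is a different line, so it passes through $T$, $2T$ and $-3T=(0,-9261)$. Finally, $\lambda_3$ has divisor $3(3T)-3(O)$. This proves the first part, and shows that we can take
\[ \varphi=\left(\frac{\lambda_1\lambda_2}{x(16x-3087)}\right)^3\lambda_3. \]
We compute
\begin{align*}
\lambda_1(R)\lambda_2(R)&=64(-1433+2971s)(-5990+2971s)\\
&=-64\cdot 7423\,(2411+2971s),\\
\lambda_3(R)&=8(-7289+2971s).
\end{align*}
Since $2\omega^2=-1-s$, $(2-3s)^3=-154+45s$ and $(14-5s)^3=-406-2565s$, we also have
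\begin{align*}
2411+2971s&=2\omega^2(2-3s)^3(14+5s),\\
-7289+2971s&=2\omega^2(14-5s)^3.
\end{align*}
It follows that $\varphi(R)\in\bbQ^\times\cdot\omega^2(2-3s)^9$. The number $\varphi(-R)$ is the conjugate of $\varphi(R)$, so
\[ \frac{\varphi(R)}{\varphi(-R)}=\omega\left(\frac{2-3s}{2+3s}\right)^9. \]
This proves the second part.

The substitution $x'=64x$, $2y'-181x'+84^3=64y$ gives the model
\[ y'^2-181x'y'+84^3y'=x'^3, \]
which has discriminant $-84^9(181^3+27\cdot 84^3)=-84^9\cdot 37^3\cdot 433$. In particular, $E$ has good reduction outside $S$. The integer $\#E(\bbF_5)$ is divisible by $9$ and is at most $10$, so equals $9$.

Modulo $2$, $3$ or $7$, this model has a node at $(0,0)$ with distinct rational tangents $y'=0$ and $y'=181x'$. The point $3T=(0,0)$ reduces to the node, so has non-trivial image in the component group. Every non-trivial subgroup of $\langle T\rangle$ contains $3T$, and the fourth part follows.

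It remains to consider the order of $R$. The prime $5$ is inert in $K$, and the quadratic twist of $E$ over $\bbF_5$ has $12-9=3$ points. Thus $3R$ reduces to $O$ modulo $5$. Reduction modulo $5$ is injective on the torsion subgroup of $E(K)$, so if $R$ is a torsion point, then $3R=O$. However, $x(R)-x(T)=-4\cdot 31$. Modulo a prime of $K$ above $31$, the point $R$ is therefore congruent to $\pm T$, which has order $9$. This is a contradiction.
\end{proof}

\section{Kummer theory}\label{sec_Kummer}

Let $B=E/\langle T\rangle$, and let $\pi:B\to E$ be the dual of the quotient isogeny.

\subsection{A division point}

\begin{lemma}\label{lem_division_point}
We can find points $Q\in B(\Qbar)$ and $D\in B(K)^-$ satisfying the following conditions:
\begin{enumerate}
\item $D$ has infinite order.
\item The point $Z=3Q-D$ generates $\ker\pi$. In particular, it has order $9$.
\item For each $\sigma\in G_\bbQ$, writing $a=a(\sigma)$ and $\epsilon=\epsilon(\sigma)$, we have
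\begin{equation}\label{eqn_Galois_action}
\sigma Q=\epsilon Q+\frac{a-\epsilon}{3}Z=aQ-\frac{a-\epsilon}{3}D.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
The divisor $\pi^\ast((T)-(O))$ is principal. After scaling $\varphi$, we can therefore write $\varphi\circ\pi=\psi^9$ with $\psi\in\bbQ(B)$. Since $T$ has order $9$, the function $\psi$ generates $\Qbar(B)$ over $\Qbar(E)$. There is thus a $G_\bbQ$-equivariant isomorphism $j:\mu_9\to\ker\pi$ such that $\psi(z+j(\mu))=\mu\psi(z)$.

Choose $Q_0\in B(\Qbar)$ with $\pi Q_0=R$, and put $Q=2Q_0$. The formula
\[ j(b(\sigma))=\epsilon(\sigma)\,\sigma Q-Q \]
defines a cocycle $b$ on $G_\bbQ$ with values in the twisted module $\mu_9\otimes\epsilon$. Let $\gamma=\psi(Q_0)/\psi(-Q_0)$, so that $\gamma^9=\varphi(R)/\varphi(-R)$. If $\sigma\in G_K$ and $\sigma Q_0=Q_0+j(\mu)$, then $\sigma\gamma/\gamma=\mu^2=b(\sigma)$. By Proposition \ref{prop_curve}, the restriction of $b$ to $G_K$ therefore represents the class of $\omega$ in
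\[ H^1(K,\mu_9)=K^\times/(K^\times)^9. \]

Choose $\xi\in\mu_{27}$ with $\xi^9=\omega$, and define $b'(\sigma)=(\sigma\xi)^{\epsilon(\sigma)}/\xi$. Since $a\equiv\epsilon\bmod 3$, this is also a cocycle with values in $\mu_9\otimes\epsilon$. Its restriction to $G_K$ again represents the class of $\omega$. The restriction map $H^1(\bbQ,\mu_9\otimes\epsilon)\to H^1(K,\mu_9)$ is injective, because $[K:\bbQ]$ is prime to $9$. After adding an element of $\ker\pi$ to $Q$, we can therefore assume that $b=b'$.

Set $Z=j(\xi^3)$ and $D=3Q-Z$. The equality $b=b'$ says that
\[ \sigma Q=\epsilon Q+j(\xi^{a-\epsilon})=\epsilon Q+\frac{a-\epsilon}{3}Z, \]
and substituting $Z=3Q-D$ gives the second equality in (\ref{eqn_Galois_action}). Since $\sigma Z=aZ$, we get
\[ \sigma D=3\epsilon Q+(a-\epsilon)Z-aZ=\epsilon D. \]
Thus $D\in B(K)^-$. It has infinite order because $\pi D=6R$.
\end{proof}

We fix points $Q$, $D$ and $Z$ as in the lemma.

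\subsection{A dihedral cover}\label{subsec_cover}

Let $m$ be a positive integer with $m\equiv 2\bmod 6$. We set $P=mD$ and $U=B-\{P,-P\}$. The open subset $U$ is defined over $\bbQ$, and contains $O$. Since $54mQ-18P=18mZ=O$, there is a function $h\in\Qbar(B)$ such that
\begin{equation}\label{eqn_h}
\dv h=27\big((mQ)-(-mQ)\big)-9\big((P)-(-P)\big).
\end{equation}

\begin{proposition}\label{prop_cover}
We can find a smooth, projective, geometrically connected curve $Y$ over $\bbQ$, automorphisms $g,\iota$ of $Y$ defined over $\bbQ$, and an isomorphism $Y/\langle g\rangle\cong B$ over $\bbQ$, all satisfying the following conditions:
\begin{enumerate}
\item $g$ has order $27$, and $\Qbar(Y)=\Qbar(B)(h^{1/27})$.
\item The cover $Y\to B$ is \'etale over $U$, and its inertia groups above $\pm P$ equal $\langle g^9\rangle$. All points above $O$ are rational.
\item $\iota$ is an involution which lifts $-1:B\to B$, and $\iota g\iota=g^{-1}$.
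\end{enumerate}
\end{proposition}

\begin{proof}
The divisor of $h$ on $U_{\Qbar}$ is divisible by $27$, so $h$ defines a class $[h]\in H^1(U_{\Qbar},\mu_{27})$. Let $\sigma\in G_\bbQ$, and write $a=a(\sigma)$, $\epsilon=\epsilon(\sigma)$. The divisor of $\sigma h/h^a$ is $27$ times the divisor
\[ (m\sigma Q)-(-m\sigma Q)-a\big((mQ)-(-mQ)\big)+\frac{a-\epsilon}{3}\big((P)-(-P)\big). \]
This divisor has degree $0$, and its sum in $B$ is
\[ 2m\left(\sigma Q-aQ+\frac{a-\epsilon}{3}D\right)=O, \]
by (\ref{eqn_Galois_action}). It is therefore principal, and $\sigma[h]=a[h]$. In other words, if we use $\zeta$ to identify $\mu_{27}$ with $\bbZ/27$ over $\Qbar$, then $[h]$ becomes a $G_\bbQ$-invariant element of $H^1(U_{\Qbar},\bbZ/27)$.

The point $O$ gives a decomposition $\pi_1(U)=\pi_1(U_{\Qbar})\rtimes G_\bbQ$. Our invariant class thus extends uniquely to a homomorphism
\[ \chi:\pi_1(U)\to\bbZ/27 \]
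which is trivial on $G_\bbQ$. Let $Y\to B$ be the smooth compactification of the corresponding torsor, and let $g$ be the automorphism given by $1\in\bbZ/27$. The fibre above $O$ is split by construction. The inertia groups above $\pm P$ have order $3$, by (\ref{eqn_h}).

The curve $Y/\langle g^9\rangle$ is given over $\Qbar$ by extracting a ninth root of $h$. The divisor $\frac19\dv h$ has sum $2mZ$, which has order $9$, so this curve is geometrically connected. Thus $\chi(\pi_1(U_{\Qbar}))$ surjects onto $\bbZ/9$. It must then equal $\bbZ/27$, showing that $Y$ is geometrically connected.

Finally, $h(z)h(-z)$ is constant. The homomorphisms $(-1)^\ast\chi$ and $-\chi$ therefore agree on $\pi_1(U_{\Qbar})$. Both are trivial on $G_\bbQ$, so they are equal. This means that $-1$ lifts to an automorphism $\iota$ of $Y$ over $\bbQ$ such that $\iota g\iota^{-1}=g^{-1}$. The element $\iota^2\in\langle g\rangle$ commutes with $\iota$, and so is trivial.
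\end{proof}

We keep the notation $\chi$ from the proof. We write $B'=Y/\langle g^9\rangle$. Taking a point above $O$ as origin makes $B'$ an elliptic curve over $\bbQ$, and $B'\to B$ an isogeny with constant kernel $\bbZ/9$. We also define
\[ C_m=Y/\langle\iota\rangle,\qquad A_m=\Jac C_m. \]

\begin{proposition}\label{prop_RM}
The curve $C_m$ has genus $9$, and $\Jac Y$ is isogenous over $\bbQ$ to $B\times A_m^2$. There is an embedding $\cO_F\to\End_\bbQ(A_m)$ which sends $\zeta+\zeta^{-1}$ to the endomorphism induced by $g+g^{-1}$.
\end{proposition}

\begin{proof}
By the Riemann--Hurwitz formula, $Y$ has genus $19$. We can decompose $\Jac Y$ up to isogeny as $B'\times W$, where $g$ acts on $W$ through $\bbQ(\zeta)$ and $\dim W=18$. The involution $\iota$ acts as $-1$ on the factor $B'$, which is isogenous to $B$. The isogeny $g-g^{-1}$ of $W$ anticommutes with $\iota$, and so exchanges its two eigenspaces. Since $A_m$ is isogenous to the part of $\Jac Y$ fixed by $\iota$, we find that $W$ is isogenous to $A_m^2$ and that $\dim A_m=9$.

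Let $p:Y\to C_m$ be the quotient map, and let $e=p_\ast g p^\ast\in\End_\bbQ(A_m)$. Then $p^\ast e=(1+\iota)gp^\ast=(g+g^{-1})p^\ast$. Therefore $e$ is a root of the minimal polynomial of $\zeta+\zeta^{-1}$.
\end{proof}

\section{Reduction of the Jacobians}\label{sec_reduction}

We continue with the notation of \S\ref{subsec_cover}. Let $\Sigma_m$ denote the set of primes $l\notin S$ such that $2P$ reduces to $O$ modulo a prime of $K$ above $l$. This condition is independent of the choice of prime above $l$, since $P\in B(K)^-$. The set $\Sigma_m$ is finite.

\subsection{Good reduction}

If $A_m$ has good reduction at $l$, then we write $a_l\in F$ for the trace of Frobenius on its rational Tate module at a prime different from $l$, the trace being taken with respect to the action of $F$.

\begin{lemma}\label{lem_good}
Let $l\notin S\cup\Sigma_m$. Then $A_m$ has good reduction at $l$. Moreover, $\chi$ specializes to a homomorphism $\pi_1(U_{\bbF_l})\to\bbZ/27$, and we have
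\[ a_l=-\sum_{z\in U(\bbF_l)}\zeta^{\chi(z)}, \]
where $\chi(z)$ denotes the value of $\chi$ on the Frobenius element at $z$.
\end{lemma}

\begin{proof}
Let $\cB$ be the smooth projective model of $B$ over $\bbZ_l$. The closure of $\{\pm P\}$ in $\cB$ is finite \'etale over $\bbZ_l$ and disjoint from the zero section. Let $\cU$ be its complement.

Since $l\neq 3$, the obstruction to extending $\chi$ to $\cU$ is its residue in $H^0(\cU_{\bbF_l},\bbZ/27(-1))$. The special fibre is geometrically connected and meets the zero section transversally, so the residue can be computed after pullback to this section. There $\chi$ is trivial. Thus $\chi$ extends to $\cU$, and Abhyankar's lemma shows that the normalization of $\cB$ in $Y$ is smooth over $\bbZ_l$. It follows that $\Jac Y$ and $A_m$ have good reduction.

The map $1+\iota$ identifies the $\zeta$-eigenspace of $g$ in the \'etale cohomology group $H^1(Y_{\overline{\bbF}_l})$ with the $(\zeta+\zeta^{-1})$-eigenspace of $g+g^{-1}$ in $H^1(C_{m,\overline{\bbF}_l})$. The former is the group $H^1_c$ of one of the rank $1$ sheaves $\zeta^{\pm\chi}$ on $U_{\overline{\bbF}_l}$, because these sheaves are ramified at both $P$ and $-P$. Their other compactly supported cohomology groups vanish. The formula is now the Lefschetz trace formula. The choice of sign does not matter, as $\chi(-z)=-\chi(z)$.
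\end{proof}

\begin{proposition}\label{prop_five}
We have $5\notin\Sigma_m$, and $\bbQ(a_5)=F$.
\end{proposition}

\begin{proof}
The curves $B$ and $B'$ are isogenous to $E$. They therefore have $9$ points over $\bbF_5$, and the characteristic polynomial of Frobenius is $t^2+3t+5$.

Suppose that $5\in\Sigma_m$, and let $z\in B(\overline{\bbF}_5)$ be the reduction of $2mQ$. Since $6mQ=2P+2mZ$, the point $3z$ has order $9$, and $z$ has order $27$. On the other hand, multiplying (\ref{eqn_Galois_action}) by $2m$ shows that Frobenius sends $z$ to $5z$. Thus $z$ is killed by $5^2+3\cdot5+5=45$, a contradiction.

The reductions of $P$ and $-P$ are therefore distinct. They are exchanged by Frobenius, so $U(\bbF_5)=B(\bbF_5)$. The map $z\mapsto\chi(z)\bmod 9$ is, up to sign, the connecting homomorphism in the exact sequence
\[ 0\to\bbZ/9\to B'(\bbF_5)\to B(\bbF_5)\to H^1(\bbF_5,\bbZ/9)=\bbZ/9. \]
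All four groups have order $9$, so this map is a bijection. Lemma \ref{lem_good} now gives
\[ a_5=-\sum_{k=0}^{8}\omega^{e_k}\zeta^k \]
for some integers $e_k$.

The elements $1,\zeta,\dots,\zeta^8$ form a basis of $\bbQ(\zeta)$ over $K$. Looking at the coefficient of $\zeta$, we see that $a_5$ is not fixed by the element of $\Gal(\bbQ(\zeta)/K)$ which sends $\zeta$ to $\omega\zeta$. This element generates the unique subgroup of order $3$ of the cyclic group $\Gal(\bbQ(\zeta)/K)=\Gal(F/\bbQ)$. Hence $a_5$ generates $F$.
\end{proof}

\subsection{Toric reduction}

Let $l$ be any prime. We write $Y^\an$ and $B^\an$ for the Berkovich spaces attached to $Y$ and $B$ over $\bbC_l$. The space $Y^\an$ retracts onto the dual graph of a semistable reduction of $Y$ \cite[\S 4.3]{Ber90}. Its first Betti number is therefore the toric rank of the semistable reduction of $\Jac Y$ \cite[\S 9.2, Example 8]{BLR90}.

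\begin{lemma}\label{lem_annulus}
Let $\cA\subset B^\an$ be an open annulus on which $h$ is the $27$th power of a meromorphic function. Suppose that the pre-image of $B^\an-\cA$ in $Y^\an$ has $c$ connected components. Then the toric rank of the semistable reduction of $\Jac Y$ is at least $28-c$.
\end{lemma}

\begin{proof}
The pre-image of $\cA$ is a disjoint union of $27$ open annuli. Retract each of them onto its skeleton, and contract each component of their complement to a point. This maps $Y^\an$ onto a connected graph with $27$ edges and $c$ vertices, which has first Betti number $28-c$. The contracted components are path connected, so every cycle in the graph lifts to $Y^\an$.
\end{proof}

To count components, we use the fact that $\langle g\rangle$ acts transitively on the components above a connected subset of $B^\an$. In particular, there are at most $9$ components above a connected subset which contains the branch point $P$.

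\begin{proposition}\label{prop_toric_Sigma}
If $l\in\Sigma_m$, then $A_m$ is potentially toric at $l$.
\end{proposition}

\begin{proof}
The points $P$ and $-P$ lie in the same residue disc of $B^\an$. Choose a coordinate $t$ which identifies it with the open unit disc, and such that $t(P)=0$. Let $t_0=t(-P)$. By (\ref{eqn_h}), on this disc we have
\[ h=u\cdot(1-t_0/t)^9\cdot r^{27}, \]
where $u$ is a nowhere vanishing analytic function and $r$ is a rational function of $t$. We have $|u/u(0)-1|<1$ on the disc. Since $l\neq3$, it follows that $h$ is a $27$th power on the annulus $\cA=\{|t_0|<|t|<1\}$.

The complement of $\cA$ has two connected components. One is a closed disc containing $P$, and has at most $9$ components above it. The other contains the point $\eta\in B^\an$ which corresponds to the generic point of the special fibre of the smooth model of $B$. The isogeny $B'\to B$ extends to a finite map of smooth models, so $\eta$ has only one pre-image in $(B')^\an$. The stabilizer in $\bbZ/27$ of a pre-image of $\eta$ in $Y^\an$ therefore surjects onto $\bbZ/9$, and is the whole group. Thus the second component has connected pre-image.

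By Lemma \ref{lem_annulus}, the toric rank of $\Jac Y$ is at least $18$. Since $B$ has good reduction at $l$ and $\Jac Y$ is isogenous to $B\times A_m^2$, the result follows.
\end{proof}

\begin{proposition}\label{prop_toric_237}
If $l\in\{2,3,7\}$, then $A_m$ is potentially toric at $l$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop_curve}, there is an element $q\in\bbQ_l^\times$ of valuation $\ord_l(84)$ such that $E=\bbG_m/q^{9\bbZ}$ and $B=\bbG_m/q^{\bbZ}$ over $\bbQ_l$. The isogeny $\pi$ is induced by $z\mapsto z^9$, so its kernel is $\mu_9\subset\bbG_m$.

Choose $\tau\in\mu_{27}\subset B(\overline{\bbQ}_l)$ with $3\tau=Z$, where for the moment we write the group law additively. If $\sigma$ lies in the decomposition group at $l$, then
\[ \sigma\tau=a\tau=\epsilon\tau+\frac{a-\epsilon}{3}Z. \]
Comparing with (\ref{eqn_Galois_action}), we see that $Q-\tau$ is defined over the completion $K_l$ of $K$. It satisfies $3(Q-\tau)=D$. The normalized valuation of $q$ in $K_l$ is $2$, $2$ or $1$, according as $l=2$, $3$ or $7$. Since $m$ is even, the point $m(Q-\tau)\in K_l^\times/q^\bbZ$ is therefore represented by a unit $v\in\cO_{K_l}^\times$. In multiplicative notation, $P$ is represented by $v^3$, and $mQ$ is represented by $w=\tau^mv$.

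Let
\[ \theta(z)=(1-z)\prod_{n\geq1}(1-q^nz)(1-q^n/z), \]
so that $\theta(qz)=-z^{-1}\theta(z)$. Since $w^{54}=v^{54}$, the function
\[ \left(\frac{\theta(z/w)}{\theta(zw)}\right)^{27}\left(\frac{\theta(zv^3)}{\theta(z/v^3)}\right)^{9} \]
is invariant under $z\mapsto qz$. Its divisor is (\ref{eqn_h}), so it is a constant multiple of $h$.

Let $\cA\subset B^\an$ be the annulus $|q|<|z|<1$. On $\cA$, the function $\rho=\theta(zv^3)/\theta(z/v^3)$ is a convergent product of terms $(1-\alpha v^{\pm3})/(1-\alpha v^{\mp3})$ with $|\alpha|<1$. Therefore
\[ |\rho-1|<|v^6-1|\leq 1. \]
(We have $v^6\neq1$ because $P$ has infinite order.) If $l\neq3$, then this shows that $\rho$ is a cube on $\cA$. If $l=3$, then $v^2\equiv1\bmod s$, hence $v^6\equiv1\bmod s^3$ and $|\rho-1|<|3|^{3/2}$. The binomial series for $\rho^{1/3}$ converges in this range, so $\rho$ is again a cube. In either case, $h$ is a $27$th power on $\cA$.

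The complement of $\cA$ is the image of $\{|z|=1\}$, which is connected and contains $P$. By Lemma \ref{lem_annulus}, the toric rank of $\Jac Y$ is at least $19$. This is the genus of $Y$, so $\Jac Y$ and its factor $A_m$ are potentially toric.
\end{proof}

\section{Application to newforms}\label{sec_newforms}

We will use the following known results.
\begin{itemize}
\item Let $A$ be an abelian variety over $\bbQ$ such that $\End_\bbQ(A)\otimes\bbQ$ contains a field $L$ of degree $\dim A$, and suppose that the traces of Frobenius generate $L$. Then $A$ is simple, and is isogenous to $A_f$ for a newform $f$ of weight $2$, possibly with character, such that $K_f\cong L$. This follows from Serre's conjecture; see \cite[Theorems 2.1 and 4.4]{Rib04} and \cite[Corollary 10.2]{KW09}.
\item The local component of $f$ at a prime $l$ corresponds, under the local Langlands correspondence, to the Weil--Deligne representation of $A_f$ at $l$ \cite{Car86}. The traces of this representation lie in $K_f$.
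\item If $f$ has neither CM nor a non-trivial inner twist, then $\End_{\Qbar}(A_f)\otimes\bbQ=K_f$ \cite[Theorem 5.1]{Rib80}.
\item Given a rational point of infinite order on an elliptic curve over $\bbQ$, every sufficiently large integer is the exact order of its reduction modulo some prime of good reduction \cite[Proposition 10]{Sil88}.
\end{itemize}

\begin{proposition}\label{prop_newform}
Let $m$ be a positive integer with $m\equiv2\bmod6$. Then we can find a newform $f_m$ of weight $2$ and trivial character satisfying the following conditions:
\begin{enumerate}
\item $A_{f_m}$ is isogenous to a quadratic twist of $A_m$.
\item $K_{f_m}=F$, and $f_m$ has neither CM nor a non-trivial inner twist.
\item The level of $f_m$ equals $42\cdot37^{i}\cdot433^{k}\prod_{l\in\Sigma_m}l$, for some $i,k\in\{0,1,2\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Propositions \ref{prop_RM} and \ref{prop_five}, $A_m$ is isogenous to $A_f$ for a newform $f$ of weight $2$ and some character $\nu$, with $K_f=F$. Since $A_m$ is potentially toric at $2$, the form $f$ does not have CM. Its complex conjugate is $f\otimes\nu^{-1}$. This equals $f$, because $F$ is totally real, so $\nu=1$.

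Suppose that $f^\gamma=f\otimes\psi$ for an element $\gamma\in\Gal(F/\bbQ)$ and a Dirichlet character $\psi$. Comparing characters gives $\psi^2=1$, and hence $f^{\gamma^2}=f$. Thus $\gamma^2=1$. Since $[F:\bbQ]$ is odd, $\gamma=1$. This shows that $f$ has no non-trivial inner twist.

If $l\notin S\cup\Sigma_m$, then $l$ does not divide the level of $f$, by Lemma \ref{lem_good}. If $l\in\Sigma_m\cup\{2,3,7\}$, then Propositions \ref{prop_toric_Sigma} and \ref{prop_toric_237} show that the local component of $f$ at $l$ is the twist of the Steinberg representation by a character $\psi_l$. We have $\psi_l^2=1$, since the central character is trivial. There is a Dirichlet character $\psi$ of order at most $2$ which agrees with $\psi_l$ on $\bbZ_l^\times$ for each such $l$, and which is unramified at all other primes. Let $f_m$ be the newform attached to $f\otimes\psi$. Each prime of $\Sigma_m\cup\{2,3,7\}$ divides its level exactly once. Its Hecke eigenvalue at $5$ is $\pm a_5$, so $K_{f_m}=F$.

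Finally, let $l\in\{37,433\}$. Inertia at $l$ acts with determinant $1$. If wild inertia acted non-trivially, then some element would have trace $\zeta_l+\zeta_l^{-1}$, for a primitive $l$th root of unity $\zeta_l$. This number does not lie in $F$. The representation is therefore tamely ramified at $l$, and has conductor exponent at most $2$.
\end{proof}

\begin{theorem}\label{thm_main}
There are constants $m_0$ and $c>0$ such that the forms $f_m$, for $m\geq m_0$ and $m\equiv2\bmod6$, have the following properties:
\begin{enumerate}
\item The abelian varieties $A_{f_m}$ are pairwise non-isogenous over $\Qbar$. No $f_m$ is a twist of a Galois conjugate of another.
\item The level of $f_m$ is at most $e^{cm^2}$.
\end{enumerate}
In particular, there are $\gg\sqrt{\log X}$ twist classes of non-CM newforms which contain a form with coefficient field $F$ whose level is at most $X$ and has the shape given in Proposition \ref{prop_newform}.
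\end{theorem}

\begin{proof}
We view $2D$ as a rational point of infinite order on the quadratic twist of $B$ by $K$. This curve has good reduction outside $S$, and a prime $l\notin S$ lies in $\Sigma_m$ if and only if the order of $2D$ modulo $l$ divides $m$.

If $m$ is sufficiently large, then there is a prime $l\notin S$ modulo which $2D$ has order exactly $m$. By Proposition \ref{prop_toric_Sigma}, $A_m$ is potentially toric at $l$. By Lemma \ref{lem_good}, $A_{m'}$ has good reduction at $l$ whenever $m'<m$. Being potentially toric at $l$ is preserved by isogeny over $\Qbar$, and also by twisting or conjugating the newform. This proves the first part.

For the second, we fix an integral Weierstrass model of the twist which has good reduction outside $S$. The product of the primes in $\Sigma_m$ divides the denominator of the $x$-coordinate of $m\cdot2D$. The logarithm of this denominator is $O(m^2)$, by the theory of canonical heights. The result now follows from Proposition \ref{prop_newform}.
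\end{proof}

\begin{corollary}\label{cor_curves}
The curves $C_m$, for $m\geq m_0$ and $m\equiv2\bmod6$, have genus $9$ and are defined over $\bbQ$. Their Jacobians are pairwise non-isogenous over $\Qbar$, and satisfy $\End_\bbQ(A_m)=\End_{\Qbar}(A_m)=\cO_F$.
\end{corollary}

\begin{proof}
By Proposition \ref{prop_newform}, $\End_{\Qbar}(A_m)$ is an order in $F$. By Proposition \ref{prop_RM}, its subring $\End_\bbQ(A_m)$ contains the maximal order. The other assertions follow from Proposition \ref{prop_RM} and Theorem \ref{thm_main}.
\end{proof}

\begin{corollary}\label{cor_character}
There are infinitely many non-CM newforms $f$ of weight $2$ and squarefree level, with character of conductor dividing $37\cdot433$, no two of which are twists of each other, such that $F\subset K_f\subset\bbQ(\zeta_{108})$.
\end{corollary}

\begin{proof}
Let $l\in\{37,433\}$. Up to semisimplification, inertia at $l$ acts on the representation attached to $f_m$ through tame characters $\nu_l$ and $\nu_l^{-1}$. Let $n$ be the order of $\nu_l$. Then $2\cos(2\pi/n)\in F$, so $n$ divides $108$. In the supercuspidal case we would have $n>2$ and $n\mid l+1$. This is impossible, as $\gcd(108,l+1)=2$.

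The local component at $l$ is therefore a principal series or special representation. We can twist $f_m$ by a Dirichlet character $\psi$, of conductor dividing $37\cdot433$ and order dividing $108$, so as to make its conductor exponent at most $1$ at both primes. The resulting newform $f$ has squarefree level and character $\psi^2$, and $K_f\subset\bbQ(\zeta_{108})$. Moreover, $K_f$ contains $a_5(f)^2/\psi^2(5)=a_5^2$. This element generates $F$, because $a_5$ does and $[F:\bbQ]$ is odd.
\end{proof}

\end{document}
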